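\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}
\newcommand{\Cp}{\mathrm{C}_{\mathrm p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cat}{{}^\frown}
\newcommand{\bi}{\bar\imath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
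\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Generalized towers and the Scheepers Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scheepers Conjecture, $\sgg$, wQN-space, QN-space, unbounded tower, generalized tower, Martin's Axiom, products.}
\subjclass[2020]{54D20, 54C35, 03E17, 03E35, 03E50.}

\begin{document}

\begin{abstract}
The Scheepers Conjecture asserts that a set of reals has the covering property $\sgg$ if and only if it is a wQN-space. It holds in the Laver model, and Peng refuted it from the Continuum Hypothesis. We refute it from $\fp=\fc$, and thus from Martin's Axiom, in a strong form: there is a subfield of the real line that is a wQN-space in all finite powers and does not satisfy $\sgg$.

We also prove, in ZFC, that there is a wQN-space that is not a QN-space if and only if there is a $\fb$-generalized tower, in the sense of Szewczak and W{\l}udecka. This assertion is strictly weaker than the existence of an unbounded tower, which solves a problem of these authors. It is strictly stronger than the existence of an $\alpha_2$ space that is not $\alpha_1$.
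\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{0,1,2,\dotsc\}$, and denote by $\roth$ and $\Fin$ the families of its infinite and finite subsets. Members of $\roth$ are identified with their increasing enumerations, and the power set of $\N$ with the Cantor space. ``Almost all'' means all but finitely many. We write $a\sub^* b$ if $a\sm b$ is finite. The cardinals $\fp\le\mathfrak h\le\fb\le\fd\le\fc$ have their usual meaning~\cite{Blass}.

\begin{defn}
An \emph{unbounded tower} is a $\sub^*$-decreasing transfinite sequence in $\roth$ that is unbounded with respect to eventual domination. A set $X\sub\roth$ with $|X|\ge\fb$ is a \emph{$\fb$-generalized tower}~\cite{SW} if for each $a\in\roth$ there is $b\in\roth$ such that the set $\bigcup_{n\in b}[a(n),a(n+1))$ is almost disjoint from all but fewer than $\fb$ members of $X$.
\end{defn}

If there is an unbounded tower, then there is one of length $\fb$~\cite[Proposition~2.4]{MT}, and such a tower is a $\fb$-generalized tower~\cite[Section~2]{SW}.

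A \emph{set of reals} is a topological space that embeds into the real line. A \emph{$\gamma$-cover} of a space is an infinite family of proper subsets such that every point lies in almost all of them. A space satisfies $\sgg$~\cite{coc1} if, given countably many open $\gamma$-covers, one can choose a member of each so that the chosen sets form a $\gamma$-cover.

Real functions $f_0,f_1,\dotsc$ converge to zero \emph{quasinormally} if there are positive numbers $\epsilon_m\to0$ such that, at each point $x$, we have $|f_m(x)|<\epsilon_m$ for almost all $m$. A space is a \emph{QN-space} if every sequence of continuous functions that converges to zero pointwise does so quasinormally. It is a \emph{wQN-space} if every such sequence has a quasinormally convergent subsequence~\cite{BRR}.

These are local properties of the space $\Cp(X)$ of continuous real functions with the topology of pointwise convergence. A space is $\alpha_1$ (respectively, $\alpha_2$) if, for any countably many sequences converging to a point, a single sequence converging to that point almost contains each of them (respectively, meets each of them in an infinite set). A Tychonoff space $X$ is QN if and only if $\Cp(X)$ is $\alpha_1$, and it is wQN if and only if $\Cp(X)$ is $\alpha_2$~\cite{Sch98,Sch99,Fremlin,BH,Sakai}. For sets of reals we have
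\begin{equation}\label{eq:impl}
\text{QN}\ \longrightarrow\ \sgg\ \longrightarrow\ \text{wQN},
\end{equation}
and the property QN is hereditary; it is equivalent to $\sgg$ for Borel covers~\cite{Sch99,TZ}.

The \emph{Scheepers Conjecture}~\cite{Sch99} says that the second implication in~\eqref{eq:impl} is reversible. Dow~\cite{Dow} proved that, in the Laver model, all $\alpha_2$ spaces are $\alpha_1$. The three properties then coincide, and the conjecture holds. Peng~\cite{Peng} constructed a counterexample from the Continuum Hypothesis. We show that the conjecture is false whenever $\fp=\fc$, in particular under Martin's Axiom and under the Proper Forcing Axiom (Theorem~\ref{thm:main}). Our counterexample is wQN in all finite powers, and it may be taken to be a subfield of the real line. To our knowledge, these additional features are new even under the Continuum Hypothesis.

The conjecture has content only when the properties QN and wQN differ. Unbounded towers separate them (Scheepers~\cite{Sch98}, Miller and Tsaban~\cite{MT}), and Szewczak and W{\l}udecka~\cite{SW} obtained from any $\fb$-generalized tower a set satisfying $\sgg$ in all finite powers. We prove that their hypothesis is also necessary: the existence of any topological space that is wQN but not QN yields a $\fb$-generalized tower (Theorem~\ref{thm:char}). Thus,
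\[
\text{unbounded tower}\ \Longrightarrow\ \fb\text{-generalized tower}\ \Longleftrightarrow\ \text{wQN}\neq\text{QN}\ \Longrightarrow\ \alpha_2\neq\alpha_1 .
\]
We show that neither of the two implications can be reversed (Theorem~\ref{thm:con}). For the first one, this answers questions of Szewczak and W{\l}udecka~\cite[Problem~6.8]{SW} and of Miller and Tsaban~\cite[Remark~2.6]{MT}. For the second one, it means that the conclusion of Dow's theorem may hold for all function spaces and fail for a countable space.

\section{Generalized towers and quasinormal convergence}

\begin{thm}\label{thm:char}
The following assertions are equivalent:
\begin{enumerate}
\item There is a $\fb$-generalized tower.
\item There is a set of reals of cardinality $\fb$ that satisfies $\sgg$ in all finite powers and is not a QN-space.
\item Some set of reals satisfying $\sgg$ has a subset that does not satisfy $\sgg$.
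\item There is a Tychonoff space $X$ such that $\Cp(X)$ is $\alpha_2$ but not $\alpha_1$.
\item There is a topological space that is wQN but not QN.
\end{enumerate}
\end{thm}

We use three known facts. A set $X\sub\roth$ is unbounded if and only if, for each $a\in\roth$, some member of $X$ is disjoint from infinitely many intervals $[a(n),a(n+1))$~\cite[Lemma~2.1]{SW}. An unbounded subset of $\roth$ does not satisfy $\sgg$ (see the proof of \cite[Corollary~2.10]{MT}). If $X$ is a $\fb$-generalized tower, then $X\cup\Fin$ satisfies $\sgg$ in all finite powers~\cite[Theorem~3.1]{SW}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume (1). Passing to a subset, we obtain a $\fb$-generalized tower $X$ of cardinality $\fb$. It is unbounded, so $X\cup\Fin$ witnesses (3). A witness for (3) is not QN, since QN is hereditary and implies $\sgg$. Hence $X\cup\Fin$ also witnesses (2). By the results quoted in the introduction, each of (2) and (3) implies (4), and (4) implies (5).

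$(5)\Rightarrow(1)$. If $\fb<\fd$, then there is an unbounded tower~\cite[Lemma~2.2]{MT}. So assume that $\fb=\fd$, and fix a dominating sequence $(d_\beta)_{\beta<\fb}$ in $\NN$, increasing modulo finite, with $d_\beta(n)\ge n$ for all $\beta$ and $n$.

Let $Z$ be a wQN-space, and let $f_0,f_1,\dotsc$ be continuous functions on $Z$ that converge to zero pointwise but not quasinormally. For $z\in Z$, put
\[
\varphi_z(n):=\max\bigl(\{0\}\cup\{m:|f_m(z)|\ge 2^{-n}\}\bigr).
\]
The functions $\varphi_z$ form an unbounded family. Indeed, if an increasing function $h$ bounded them, then the numbers $\epsilon_m:=2^{-n}$, for $h(n)<m\le h(n+1)$, would witness quasinormal convergence. Hence for each $\beta<\fb$ there is a point $z_\beta\in Z$ such that the set
\[
y_\beta:=\{\varphi_{z_\beta}(n): n\in\N,\ \varphi_{z_\beta}(n)>d_\beta(n)\}
\]
is infinite. We claim that $Y:=\{y_\beta:\beta<\fb\}$ is a $\fb$-generalized tower.

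Fix $a\in\roth$. The continuous functions $g_k:=\max\{|f_m|:a(k)\le m<a(k+1)\}$ converge to zero pointwise. Since $Z$ is wQN, there is $b\in\roth$ such that, for each $z\in Z$, we have $g_{b(j)}(z)<2^{-j}$ for almost all $j$. Let $I_j:=[a(b(j)),a(b(j)+1))$. Choose $\alpha<\fb$ with $\max I_n\le d_\alpha(n)$ for almost all $n$, and let $\beta\ge\alpha$.

Suppose that $n$ is large, $m=\varphi_{z_\beta}(n)>d_\beta(n)$, and $m\in I_j$. Then $j>n$, and
\[
2^{-n}\le|f_m(z_\beta)|\le g_{b(j)}(z_\beta)<2^{-j},
\]
which is impossible. Thus $y_\beta$ is almost disjoint from $\bigcup_jI_j$ for all $\beta\ge\alpha$. This also shows that $Y$ is unbounded, and so $|Y|=\fb$.
\end{proof}

\begin{cor}\label{cor:triv}
If there is no $\fb$-generalized tower, then the properties QN, $\sgg$ and wQN coincide for sets of reals, and the Scheepers Conjecture holds.\qed
\end{cor}

\section{Finite powers of wQN-spaces and the property $\sgg$}

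\begin{thm}\label{thm:main}
Assume that $\fp=\fc$. There is a set of reals that is a wQN-space in all finite powers and does not satisfy $\sgg$.
\end{thm}

We work in the space $K:=\prod_{t\in\N}\{0,\dotsc,t\}$, a copy of the Cantor space. For $1\le j\le m$, consider the closed set
\[
F^j_m:=\{x\in K: x(m)=j\text{ and }x(t)\neq j\text{ for all }t>m\}.
\]
For a fixed $j$, these sets are pairwise disjoint. Their complements will form the $\gamma$-covers that admit no selection. For each $g$, we must therefore add a point lying in infinitely many sets $F^j_{g(j)}$. This point must also stay in almost all of the clopen sets chosen in each earlier selection. We record these obligations as partial orders on the finitely supported points.

Let $Q$ be the set of eventually zero points of $K$. For $q\in Q$, let $|q|$ be the least $n$ such that $q(t)=0$ for all $t\ge n$. The sets $Q_n:=\{q\in Q:|q|\le n\}$ are finite. We say that $q$ \emph{ends with $(m,j)$} if $|q|=m+1$ and $q(m)=j$.

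Let $L:=\{1,2,\dotsc\}\cup\{\infty\}$ be the set of \emph{levels}. For $p,q\in Q$ and $i\in L$, the point $q$ is an \emph{$i$-extension} of $p$ if it agrees with $p$ below $|p|$, and all its other nonzero values are at least $i$. The only $\infty$-extension of $p$ is $p$ itself.

An \emph{order} is a reflexive and transitive relation $R$ on $Q$ such that $q$ is a $1$-extension of $p$ whenever $(p,q)\in R$. Put
\[
R(p,i):=\{q\in Q:(p,q)\in R\text{ and $q$ is an $i$-extension of }p\}.
\]
For orders $R'\sub R$ and levels $i'\ge i$,
\begin{equation}\label{eq:trans}
q\in R(p,i)\quad\text{implies}\quad R'(q,i')\sub R(p,i).
\end{equation}
Let $T_n$ be the order consisting of all pairs $(p,q)$ such that $q$ is a $1$-extension of $p$ and agrees with $p$ below $n$. Every order is contained in $T_0$.

\begin{defn}
An order $R$ is \emph{rich} if, for all $p\in Q$ and all finite levels $i$, the following holds for almost all $m$: for each $j$ with $i\le j\le m$, some member of $R(p,i)$ ends with $(m,j)$. A \emph{rich family} is a family of rich orders that is closed under finite intersections and contains all orders $T_n$.

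A point of $K$ \emph{obeys} an order $R$ if it is the limit of a sequence $q_0,q_1,\dotsc$ with $(q_k,q_{k+1})\in R$ for all $k$. A tuple of points \emph{obeys} a family of orders if each coordinate obeys each order in the family.
\end{defn}

The family $\{T_n:n\in\N\}$ is rich. In the next five lemmas, $\cR$ is a rich family with $|\cR|<\fp$, and $d\ge1$. We use Bell's theorem~\cite{Bell}: in a $\sigma$-centered partial order, any fewer than $\fp$ dense sets are met by a filter.

For $\bar p\in Q^d$ and $\bi\in L^d$, put $R(\bar p,\bi):=\prod_{r=1}^dR(p_r,i_r)$. For a set $I\sub L^d$, let $\bbP_I:=Q^d\times I\times\cR$, where
\[
(\bar p',\bi',R')\le(\bar p,\bi,R)\quad\text{if}\quad \bar p'\in R(\bar p,\bi),\ \ \bi'\ge\bi\text{ coordinatewise, and }R'\sub R.
\]

\begin{lem}\label{lem:gen}
Let $D_0,D_1,\dotsc\sub\bbP_I$ be dense below some fixed condition. There is a tuple $\bar x\in K^d$ obeying $\cR$ such that, for each $n$, the tuple $\bar x$ is in the closure of $R(\bar p,\bi)$ for some $(\bar p,\bi,R)\in D_n$.
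\end{lem}

\begin{proof}
Finitely many conditions with the same $\bar p$ and $\bi$ have a lower bound, so $\bbP_I$ is $\sigma$-centered. For each $R\in\cR$, the conditions whose order is contained in $R$ form a dense set. Let $G$ be a filter meeting these sets and all sets $D_n$. Let $\bar x$ be the pointwise maximum of the tuples $\bar p$ that occur in $G$.

Only countably many tuples occur in $G$. Hence each condition $(\bar p,\bi,R)\in G$ starts a decreasing sequence in $G$ such that every tuple occurring in $G$ is extended by the tuple of some term. The tuples of this sequence belong to $R(\bar p,\bi)$, increase coordinatewise with respect to $R$, and converge to $\bar x$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:hit}
Let $g\in\NN$ satisfy $g(j)\ge j$ for all $j$. Some point obeying $\cR$ belongs to infinitely many sets $F^j_{g(j)}$.
\end{lem}

\begin{proof}
Let $d=1$ and $I=L\sm\{\infty\}$. Let $D_n$ be the set of conditions $(q,i,R)$ such that $R(q,i)\sub F^j_{g(j)}$ for some $j>n$. Given a condition $(p,i,R)$, richness provides $j>\max\{n,i\}$ and $q\in R(p,i)$ that ends with $(g(j),j)$. Then $(q,j+1,R)$ is a stronger condition in $D_n$. Apply Lemma~\ref{lem:gen}, using that the sets $F^j_m$ are closed.
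\end{proof}

A sequence $\cU=(U_k)_{k\in\N}$ of clopen subsets of $K^d$ is an \emph{$\cR$-cover} if each tuple in $K^d$ that obeys $\cR$ lies in almost all $U_k$. A subset of $K^d$ is \emph{$\cU$-safe} if it is contained in almost all $U_k$.

\begin{lem}\label{lem:safe}
Let $\cU$ be an $\cR$-cover, $\bar p\in Q^d$, $\bi\in L^d$ and $R\in\cR$. There are $\bar q\in R(\bar p,\bi)$ and $R'\in\cR$, with $R'\sub R$, such that $R'(\bar q,\bi)$ is $\cU$-safe.
\end{lem}

\begin{proof}
Suppose not, and let $I=\{\bi\}$. Let $D_n$ be the set of conditions $(\bar q,\bi,R')$ such that $R'(\bar q,\bi)\cap U_k=\emptyset$ for some $k\ge n$. If $(\bar q,\bi,R')\le(\bar p,\bi,R)$, then there are $k\ge n$ and $\bar q'\in R'(\bar q,\bi)\sm U_k$. Take $N$ such that membership in $U_k$ depends only on the values below $N$. Then $(\bar q',\bi,R'\cap T_N)\in D_n$. Thus each $D_n$ is dense below $(\bar p,\bi,R)$. Lemma~\ref{lem:gen} gives a tuple that obeys $\cR$ and lies outside infinitely many $U_k$, a contradiction.
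\end{proof}

For $n\ge1$, a \emph{round at $n$} is a function $W\colon Q_n\times\{1,\dotsc,n\}\to Q$ with $W(p,i)\in T_n(p,i)$ for all $p$ and $i$. It \emph{respects} an order $R$ if always $W(p,i)\in R(p,i)$. We put $W(p,\infty):=p$, and apply $W$ to tuples coordinatewise.

A pair $(\bar p,\bi)$, with $\bar p\in Q_n^d$ and $\bi\in\{1,\dotsc,n,\infty\}^d$, is \emph{$n$-admissible} if the points $p_r$ with $i_r<\infty$ are pairwise distinct. A round $W$ at $n$ is \emph{$\cU$-safe}, with \emph{witness} $R'\in\cR$, if the set $R'(W(\bar p,\bi),\bi)$ is $\cU$-safe for each $n$-admissible pair $(\bar p,\bi)$.

\begin{lem}\label{lem:round}
Let $\cU$ be an $\cR$-cover, $n\ge1$ and $R\in\cR$. There is a $\cU$-safe round at $n$ that respects $R$.
\end{lem}

\begin{proof}
Start with $W(p,i):=p$ and $R':=R\cap T_n$, and treat the finitely many $n$-admissible pairs in turn. For a pair $(\bar p,\bi)$, apply Lemma~\ref{lem:safe} to $W(\bar p,\bi)$, $\bi$ and $R'$, obtaining $\bar q$ and $R''$. Replace $R'$ by $R''$, and replace $W(p_r,i_r)$ by $q_r$ whenever $i_r<\infty$. By admissibility, this is unambiguous. By~\eqref{eq:trans}, the sets made safe earlier only shrink, and $W(p,i)$ remains in $(R\cap T_n)(p,i)$.
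\end{proof}

The next lemma is the main step. To reach a prescribed end $(m,j)$, a point may have to skip one round. If we devote $d+1$ rounds to each cover, then some round is skipped by none of $d$ given points.

\begin{lem}\label{lem:main}
Let $\cU_l=(U^l_k)_{k\in\N}$, for $l\in\N$, be $\cR$-covers in $K^d$. There are an order $R^*$ and numbers $k_0<k_1<\dotsb$ such that:
\begin{enumerate}
\item for each $R\in\cR$, the order $R^*\cap R$ is rich;
\item if $x_1,\dotsc,x_d$ are distinct points obeying $R^*$, then $(x_1,\dotsc,x_d)\in U^l_{k_l}$ for almost all $l$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Preparation.} For each $l$, each $n\ge 1$ and each $\cU_l$-safe round $W$ at $n$, fix a witness $S_{l,n,W}\in\cR$. Let $\cE\sub\cR$ be the countable family of finite intersections of these witnesses and $T_0$. For a triple $\tau=(l,n,E)$ with $E\in\cE$, and an order $R\in\cR$, let $\Omega_\tau(R)$ be the set of pairs $(W,N)$ such that:
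\begin{itemize}
\item $W$ is a $\cU_l$-safe round at $n$ that respects $R\cap E$;
\item $N>n$, and all values of $W$ are in $Q_N$;
\item whenever $p\in Q_n$, $1\le i\le n$, $m\ge N$ and $i\le j\le m$, some member of
\[
(R\cap E\cap S_{l,n,W}\cap T_n)(W(p,i),i)
\]
ends with $(m,j)$.
\end{itemize}
These sets are countable. They are nonempty, by Lemma~\ref{lem:round} and richness. If $R'\sub R$, then $\Omega_\tau(R')\sub\Omega_\tau(R)$.

Consider the pairs $(\sigma,R)$, where $R\in\cR$ and $\sigma$ is a function on a finite set of triples with $\sigma(\tau)\in\Omega_\tau(T_0)$. Let $(\sigma',R')\le(\sigma,R)$ if $\sigma'\supseteq\sigma$, $R'\sub R$, and $\sigma'(\tau)\in\Omega_\tau(R)$ for all new triples $\tau$. This partial order is $\sigma$-centered. By Bell's theorem, there is a choice $w_\tau\in\Omega_\tau(T_0)$, for all $\tau$, such that
\begin{equation}\label{eq:choice}
\text{for each }R\in\cR,\text{ we have }w_\tau\in\Omega_\tau(R)\text{ for almost all }\tau.
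\end{equation}

\emph{The rounds.} Call the set $\{l(d+1),\dotsc,l(d+1)+d\}$ the $l$-th \emph{zone}. Let $n_0:=1$ and $E_0:=T_0$. Given $n_b$ and $E_b$, where $b$ is in the $l$-th zone, put
\[
(W_b,N_b):=w_{(l,n_b,E_b)},\qquad E_{b+1}:=E_b\cap S_{l,n_b,W_b}.
\]
If $b$ is not the last element of its zone, let $n_{b+1}:=N_b$. Otherwise, choose $k_l$, larger than the numbers $k_{l'}$ for $l'<l$, such that
\begin{equation}\label{eq:box}
E_{c+1}(W_c(\bar p,\bi),\bi)\sub U^l_{k_l}
\end{equation}
for all $c$ in the $l$-th zone and all $n_c$-admissible pairs $(\bar p,\bi)$. This is possible, because the sets on the left are $\cU_l$-safe and there are finitely many of them. Then choose $n_{b+1}\ge N_b$ such that membership in $U^l_{k_l}$ depends only on the values below $n_{b+1}$.

\emph{The order.} Let $b\in\N$, and let $a$ be the first element of its zone. Given $p\in Q_{n_a}$ and a level $i\le n_a$, define
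\[
p^a:=p,\qquad p^{c+1}:=W_c(p^c,i)\quad(a\le c\le b).
\]
Note that $p^c\in Q_{n_c}$. For each point
\[
q\in Q_{n_{b+2}}\cap(E_{b+1}\cap T_{n_b})(p^{b+1},i),
\]
we call the passage from $p$ to $q$ a \emph{move of type $b$}, at level $i$. Each round $W_c$ respects $E_c$, and the orders $E_c$ decrease. Hence, for $a\le c\le b$,
\begin{equation}\label{eq:move}
q\text{ agrees with }p^c\text{ below }n_c,\quad\text{and}\quad q\in E_{c+1}(W_c(p^c,i),i).
\end{equation}
Let $R^*$ consist of the pairs $(p,q)$ such that $q$ is obtained from $p$ by finitely many moves, possibly none. It is an order.

\emph{Proof of} (1). Fix $R\in\cR$, $p\in Q$ and a finite level $i$. For a large number $m$, take $b$ with $n_{b+1}\le m<n_{b+2}$, and let $a$ be the first element of the zone of $b$. If $m$ is large enough, then $p\in Q_{n_a}$ and $i\le n_a$. Moreover, by~\eqref{eq:choice}, each pair $(W_c,N_c)$ with $c\ge a$ belongs to the corresponding set $\Omega_\tau(R)$. In particular, $p^{b+1}\in R(p,i)$.

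Let $i\le j\le m$. Since $m\ge N_b$, some point $q\in(R\cap E_{b+1}\cap T_{n_b})(p^{b+1},i)$ ends with $(m,j)$. Then $q\in Q_{n_{b+2}}$, so the passage from $p$ to $q$ is a move. Thus $q\in(R^*\cap R)(p,i)$.

\emph{Proof of} (2). Each point $x_r$ is the result, or the limit, of a sequence of nontrivial moves that starts at some point $s_r\in Q$. A nontrivial move whose zone begins with $a$ leads out of $Q_{n_a}$. Therefore the zones of successive moves strictly increase.

Let $a=l(d+1)$ and $a'=a+d+1$, where $l$ is so large that all points $s_r$ are in $Q_{n_a}$, and the points $x_r$ differ pairwise below $n_a$. Let $q_r$ be the point obtained from $s_r$ after all moves of its sequence whose types are smaller than $a'$. Let $b_r$ be the type of the last of these moves, if there is one. By~\eqref{eq:move}, the later moves do not change the values below $n_{a'}$. Hence $x_r$ agrees with $q_r$ below $n_{a'}$.

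The $l$-th zone has $d+1$ elements, so it contains a number $c$ different from all numbers $b_r+1$. For each $r$, one of the following cases occurs.
\begin{itemize}
\item $b_r$ is undefined, or $b_r\le c-2$. Then $q_r\in Q_{n_c}$. Put $p_r:=q_r$ and $i_r:=\infty$.
\item $b_r\ge c$. Then the last move belongs to the $l$-th zone. Let $i_r$ be its level, and let $p_r$ be its intermediate point $p^c$. By~\eqref{eq:move}, the point $p_r$ agrees with $x_r$ below $n_c$.
\end{itemize}
The points $p_r$ from the second case are pairwise distinct, so $(\bar p,\bi)$ is $n_c$-admissible. By~\eqref{eq:move} and~\eqref{eq:box},
\[
\bar q\in E_{c+1}(W_c(\bar p,\bi),\bi)\sub U^l_{k_l}.
\]
By the choice of $n_{a'}$, the tuple $\bar x$ is in $U^l_{k_l}$ as well.
\end{proof}

A sequence of sets is \emph{point-cofinite on $Z$} if each point of $Z$ lies in almost all of its terms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
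Enumerate as $(g_\alpha)_{\alpha<\fc}$ the functions $g\in\NN$ with $g(j)\ge j$ for all $j$. Also enumerate, in type $\fc$, all double sequences $(U^l_k)_{l,k\in\N}$ of clopen subsets of $K^d$, for all $d\ge1$. We construct an increasing sequence of rich families $\cR_\alpha$ with $|\cR_\alpha|\le|\alpha|+\aleph_0$, and finite sets $Y_\alpha$ of points obeying $\cR_\alpha$. Let $\cR_0:=\{T_n:n\in\N\}$, and take unions at limit steps.

At step $\alpha$, put into $Y_\alpha$ a point given by Lemma~\ref{lem:hit} for $g_\alpha$. Then consider the $\alpha$-th double sequence $(U^l_k)$.
\begin{enumerate}
\item[(a)] Suppose that, for some $l$, the sequence $(U^l_k)_k$ is not an $\cR_\alpha$-cover. Put into $Y_\alpha$ the coordinates of a tuple witnessing this, and let $\cR_{\alpha+1}:=\cR_\alpha$.
\item[(b)] Otherwise, take $R^*$ from Lemma~\ref{lem:main}, and let $\cR_{\alpha+1}:=\cR_\alpha\cup\{R^*\cap R:R\in\cR_\alpha\}$.
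\end{enumerate}
Define $X:=Q\cup\bigcup_{\alpha<\fc}Y_\alpha$.

Since $Q\sub X$, the sets $X\sm F^j_m$ are pairwise distinct proper subsets of $X$. For each $j\ge1$, the family $\{X\sm F^j_m:m\ge j\}$ is an open $\gamma$-cover of $X$. Any selection from these covers is given by some function $g_\alpha$, and a point of $Y_\alpha$ lies outside infinitely many of the selected sets. Thus $X$ does not satisfy $\sgg$.

We prove the following assertion by induction on $d$.
\begin{itemize}
\item[$(*)_d$] If $U^l_k\sub K^d$ are clopen and each sequence $(U^l_k)_k$ is point-cofinite on $X^d$, then there is $A\in\roth$ such that $(U^l_{A(l)})_l$ is point-cofinite on $X^d$.
\end{itemize}
The induction follows the pattern of~\cite[Theorem~2.8]{MT}. For $d=0$ the space is a single point, and the assertion is clear. Let $d\ge1$. Taking finite intersections, we may assume that $U^{l+1}_k\sub U^l_k$ for all $l$ and $k$.

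Call $A\in\roth$ \emph{good for} $Z$ if $(U^l_{A(l)})_l$ is point-cofinite on $Z$. If $A$ is good for $Z$ and an infinite set $B$ is almost contained in $A$, then $\{B(2l):l\in\N\}$ is good for $Z$. Indeed, for large $l$ we have $B(2l)=A(l')$ with $l'\ge l$.

Our double sequence was considered at some step $\alpha$. Case (a) did not occur, since the tuple added there would be in $X^d$. By (b), some set $A_0$ is good for the set of all tuples of distinct points of $\bigcup_{\beta>\alpha}Y_\beta$. Every other tuple in $X^d$ has two equal coordinates, or a coordinate in $Q\cup\bigcup_{\beta\le\alpha}Y_\beta$. These tuples are covered by fewer than $\fp$ sets $Z=\pi[X^{d-1}]\sub X^d$, where $\pi\colon K^{d-1}\to K^d$ repeats a coordinate or inserts a constant one.

Fix such a set $Z$. For any $A\in\roth$, the assertion $(*)_{d-1}$, applied to the sets $\pi^{-1}[U^l_{A(k)}]$, gives a subset of $A$ that is good for $Z$. Hence the infinite sets that are almost contained in a set good for $Z$ form an open dense family in $(\roth,\sub^*)$. Since $\fp\le\mathfrak h$, some infinite set $B\sub A_0$ belongs to all these families. Then $\{B(2l):l\in\N\}$ is good for $X^d$. This proves $(*)_d$.

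Finally, let $f_0,f_1,\dotsc$ be continuous functions on $X^d$ that converge to zero pointwise. For all $l$ and $m$, take open sets $O^l_m,P^l_m\sub K^d$ whose traces on $X^d$ are the sets $\{|f_m|<2^{-l}\}$ and $\{|f_m|>2^{-l-1}\}$, respectively. These two sets cover $X^d$, and each is an increasing union of clopen subsets of $K^d$. By $(*)_d$, there are clopen sets $C^l_m\sub O^l_m$ and $D^l_m\sub P^l_m$ such that each point of $X^d$ is in $C^l_m\cup D^l_m$ for almost all pairs $(l,m)$.

For a fixed $l$, each point of $X^d$ is in only finitely many sets $D^l_m$. Thus $(C^l_m)_m$ is point-cofinite on $X^d$. Applying $(*)_d$ again, we get $A\in\roth$ such that, at each point of $X^d$, we have $|f_{A(l)}|<2^{-l}$ for almost all $l$. Hence $X^d$ is a wQN-space.
\end{proof}

\begin{cor}
Martin's Axiom implies that the Scheepers Conjecture is false.\qed
\end{cor}

\begin{cor}
Assume that $\fp=\fc$. There is a subfield $G$ of the real line such that $\Cp(G^d)$ is an $\alpha_2$ space for all $d\ge1$, and $G$ does not satisfy $\sgg$.
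\end{cor}

\begin{proof}
Identify $K$ with a Cantor set of algebraically independent real numbers~\cite{Myc}, and let $G$ be the field generated by the set $X$ from the proof of Theorem~\ref{thm:main}. Then $X=G\cap K$ is closed in $G$. Since $\sgg$ passes to closed subsets~\cite{coc2}, the field $G$ does not satisfy it.

Each power $G^d$ is a countable union of images of open subsets of finite powers of $X$ under rational maps. An open subset of $X^e$ is a countable union of clopen subsets, and a nonempty clopen subset is a retract of $X^e$. The property wQN is preserved by continuous images and countable unions~\cite{BRR}. Thus $G^d$ is a wQN-space.
\end{proof}

\section{Generalized towers, unbounded towers and $\alpha_2$ spaces}

A space is \emph{Fr\'echet} if the closure of every subset consists of limits of sequences from that subset.

\begin{thm}\label{thm:con}
Each of the following assertions is consistent with $\fb=\fc=\aleph_2$.
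\begin{enumerate}
\item There is a $\fb$-generalized tower, and there is no unbounded tower.
\item There is no $\fb$-generalized tower, and there is a countable Fr\'echet $\alpha_2$ space that is not $\alpha_1$.
\end{enumerate}
\end{thm}

Both models are obtained by iterating Laver--Prikry forcing. We adapt the rank analysis of Baumgartner and Dordal~\cite{BD}, in the form used by Brendle and Hru\v s\'ak~\cite{BrH}, to finite sets of bounded size.

Let $\cF$ be a filter on $\N$ containing the cofinite sets. A set is \emph{positive} if it meets all members of $\cF$. The forcing $\bbL(\cF)$ consists of the trees $p\sub\N^{<\N}$ with a stem $s$ such that $\{j:t\cat j\in p\}\in\cF$ for all $t\in p$ extending $s$. It is ordered by inclusion and is $\sigma$-centered. The generic function dominates the ground model, and its range is almost contained in each member of $\cF$.

A node $t\in\N^{<\N}$ \emph{favors} a statement if each condition with stem $t$ has an extension forcing it. The stem of a condition favors everything that the condition forces. If $t\cat j$ favors a statement for positively many $j$, then so does $t$.

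For $k\ge1$, a \emph{$k$-family} is a family of nonempty subsets of $\N$, each with at most $k$ elements, whose minima are unbounded. A set $H\sub\N$ \emph{hits} a $k$-family if it contains members of the family with arbitrarily large minima. We regard an infinite set as the $1$-family of its singletons.

A sequence $(a_j)_{j\in Z}$ of nonempty sets with at most $k$ elements is an \emph{$(\cF,k)$-sequence} if $Z$ is positive and none of the sets $\{j\in Z:\min a_j\le m\}$ is positive. Below, $M$ denotes a countable elementary submodel of a sufficiently large $H(\chi)$.

\begin{lem}\label{lem:rank}
Let $\cF\in M$ and $H\sub\N$. Assume that the set $\{j\in Z:a_j\sub H\}$ is positive for each $(\cF,k)$-sequence $(a_j)_{j\in Z}\in M$. Then $\bbL(\cF)$ forces that $H$ hits every $k$-family that has a name in $M$.
\end{lem}

\begin{proof}
Given such a name, choose in $M$ names $\dot a_n$, for $n\in\N$, such that $\dot a_n$ is forced to be a nondecreasing enumeration, of length $k$, of a member of the family with minimum at least $n$. Fix a condition $p$ with stem $s$, and a number $n_0$. It suffices to find $n\ge n_0$ and an extension of $p$ forcing that all entries of $\dot a_n$ are in $H$.

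For a fixed $n$, say that $t$ \emph{favors} a sequence $\pi$ if it favors the statement that $\dot a_n$ begins with $\pi$. Choose in $M$, for each $n$, a maximal sequence $\pi_n$ favored by $s$. Either infinitely many $\pi_n$ are empty, or the ranges of almost all of them form an $(\cF,k)$-sequence. In both cases there is $n\ge n_0$ such that all entries of $\pi_n$ are in $H$. Fix this $n$.

Suppose that $t\in p$ extends $s$, and that $\pi$ is a maximal sequence favored by $t$, with entries in $H$ and of length less than $k$. We find $t'\in p$ extending $t$, and a longer maximal sequence favored by $t'$ with entries in $H$. After at most $k$ such steps, we reach a node of $p$ that favors a sequence of length $k$, and the proof is finished.

Give rank $0$ to the nodes that favor some sequence $\pi\cat v$. Any other node has rank at most $\rho$ if positively many of its immediate successors have rank less than $\rho$. The node $t$ has a rank. Otherwise, there is a condition with stem $t$ in which no node extending $t$ has a rank. Since $t$ favors $\pi$, some extension of this condition forces $\dot a_n$ to begin with a sequence $\pi\cat v$. The stem of that extension has rank $0$, a contradiction.

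By maximality of $\pi$, the rank of $t$ is not $0$. A node of $p$ that extends $s$ and has rank $\rho>1$ has an immediate successor in $p$ with rank in $[1,\rho)$. Hence some $u\in p$ extending $t$ has rank $1$. Let $Z$ be the positive set of all $j$ such that $u\cat j$ has rank $0$. Working in $M$, choose for each $j\in Z$ a maximal sequence favored by $u\cat j$ that properly extends $\pi$, and let $a_j$ be the set of its entries after $\pi$.

The node $u$ favors no sequence $\pi\cat v$, so none of the sets $\{j\in Z:\min a_j=v\}$ is positive. Thus $(a_j)_{j\in Z}$ is an $(\cF,k)$-sequence in $M$. By the assumption, there is $j\in Z$ with $u\cat j\in p$ and $a_j\sub H$. Take $t':=u\cat j$.
\end{proof}

We use finite support iterations $(\bbP_\alpha)_{\alpha\le\omega_2}$ of forcings $\bbL(\cF_\alpha)$, over a model of the Continuum Hypothesis. Let $G_\alpha$ be the generic filter and $V_\alpha$ the extension at stage $\alpha$. The following facts are standard. Each model $V_\alpha$ with $\alpha<\omega_2$ has $\aleph_1$ reals, no reals appear at limit stages of uncountable cofinality, and $\fb=\fc=\aleph_2$ in $V_{\omega_2}$. Moreover:
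\begin{itemize}
\item[(R)] For each sequence $(H_\gamma)_{\gamma<\omega_2}$ of subsets of $\N$ and each function $f\colon\omega_2\to\omega_2$ in $V_{\omega_2}$, there is $\delta<\omega_2$ of cofinality $\omega_1$, closed under $f$, with $(H_\gamma)_{\gamma<\delta}\in V_\delta$.
\end{itemize}

\begin{lem}\label{lem:limit}
Let $\delta$ be the limit of an increasing sequence $(\delta_n)_{n\in\N}$, and let $\cA\in V_\delta$ be a $k$-family. There are $k$-families $\cA_n\in V_{\delta_n}$ such that each set $H\in\bigcup_nV_{\delta_n}$ that hits almost all $\cA_n$ also hits $\cA$.
\end{lem}

\begin{proof}
Let $\dot\cA$ be a name for $\cA$ that is forced to be a $k$-family. Let $\cA_n$ consist of the sets that some condition in $\bbP_\delta/G_{\delta_n}$ forces into $\dot\cA$. Suppose that $H$ does not hit $\cA$. For some $m$, a condition $p\in G_\delta$ forces that $H$ contains no member of $\dot\cA$ with minimum at least $m$. For large $n$, we have $p\in G_{\delta_n}$ and $H\in V_{\delta_n}$. Then $H$ contains no member of $\cA_n$ with minimum at least $m$.
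\end{proof}

A sequence $(H_\xi)_{\xi<\omega_1}$ of subsets of $\N$ is \emph{$k$-Luzin} if each $k$-family is hit by all but countably many of its terms. By Lemma~\ref{lem:limit}, this property is preserved at the limit stages of the iteration.

\begin{proof}[Proof of Theorem~\ref{thm:con}(1)]
Let $\ell_\alpha$ be the generic function added by $\bbL(\cF_\alpha)$, and let
\[
c_\alpha:=\{n:\ell_\alpha(n)\text{ is even}\}.
\]
For a finite set $u$ of ordinals, put $c_u:=\bigcap_{\alpha\in u}c_\alpha$, with $c_\emptyset=\N$. Let $\cF_\beta$ be generated by the cofinite sets and the sets $c_\alpha$, for $\alpha<\beta$. By induction on $\beta$, the even numbers and the odd numbers are $\cF_\beta$-positive, and therefore $c_\beta$ is a Cohen real over $V_\beta$.

For $\alpha<\beta$, the range of $\ell_\beta$ is almost contained in $c_\alpha$. If $a\in\roth\cap V_\alpha$, then $c_\alpha$ is disjoint from infinitely many intervals $[a(n),a(n+1))$. Hence the ranges of the functions $\ell_\beta$ form a $\fb$-generalized tower in $V_{\omega_2}$.

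We prove by induction on $\beta$ that the following holds in $V_\beta$.
\begin{itemize}
\item[(L)] For each $k$ and each $k$-family $\cA$, there is a countable set $E$ such that $c_u$ hits $\cA$ for all finite sets $u\sub\beta\sm E$.
\end{itemize}
For $\beta=0$ this is trivial. If $\beta$ is a limit of countable cofinality, apply Lemma~\ref{lem:limit}, and take the union of the countable sets obtained for the families $\cA_n$. If $\beta$ has uncountable cofinality, then $\cA\in V_\gamma$ for some $\gamma<\beta$. The set $E$ obtained in $V_\gamma$ still works: if $\cA,H\in V_\alpha$ and $H$ hits $\cA$, then $H\cap c_\alpha$ hits $\cA$, since $c_\alpha$ is Cohen over $V_\alpha$.

For the successor step, work in $V_\beta$. Let $M$ contain the sequence $(c_\alpha)_{\alpha<\beta}$ and a given $\bbL(\cF_\beta)$-name for a $k$-family. By (L) and elementarity,
\begin{equation}\label{eq:M}
\text{for each finite }v\sub\beta\sm M\text{ and each }k',\text{ the set }c_v\text{ hits all $k'$-families in }M.
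\end{equation}
Let $u\sub\beta\sm M$ be finite. We check the assumption of Lemma~\ref{lem:rank} for $H=c_u$. Let $(a_j)_{j\in Z}\in M$ be an $(\cF_\beta,k)$-sequence, and let $t\sub\beta$ be finite. The set $Z':=Z\cap c_{t\cap M}$ is positive and belongs to $M$. Thus $\{\{j\}\cup a_j:j\in Z'\}$ is a $(k+1)$-family in $M$. By~\eqref{eq:M}, it is hit by $c_{u\cup(t\sm M)}$. So there are infinitely many $j\in Z\cap c_t$ with $a_j\sub c_u$, as required. By Lemma~\ref{lem:rank}, the set $E:=(M\cap\beta)\cup\{\beta\}$ works for the given name. This proves (L).

Next, let $(x_\xi)_{\xi<\omega_1}\in V_\delta$ be a $\sub^*$-decreasing sequence in $\roth$ with no pseudointersection in $V_\delta$. We show that it has none in any later model. Having no pseudointersection means that the sequence $(\N\sm x_\xi)_{\xi<\omega_1}$ is $1$-Luzin, so it suffices to consider successor steps.

Work in $V_\beta$, where the sequence has no pseudointersection. Let $M$ contain this sequence, the sequence $(c_\alpha)_{\alpha<\beta}$, and a given name for an infinite set. Put $\xi:=M\cap\omega_1$. Let $(\{v_j\})_{j\in Z}\in M$ be an $(\cF_\beta,1)$-sequence, let $t\sub\beta$ be finite, and put $Z':=Z\cap c_{t\cap M}$. The set $\{v_j:j\in Z'\}$ is infinite and belongs to $M$, so for some $\zeta<\xi$ it is not almost contained in $x_\zeta$. Then
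\[
\{\{j,v_j\}:j\in Z',\ v_j\notin x_\zeta\}
\]
is a $2$-family in $M$, and it is hit by $c_{t\sm M}$. Since $x_\xi\sub^*x_\zeta$, there are infinitely many $j\in Z\cap c_t$ with $v_j\notin x_\xi$. By Lemma~\ref{lem:rank}, the named set is forced not to be almost contained in $x_\xi$.

Suppose now that there is an unbounded tower in $V_{\omega_2}$. Then there is one of the form $(x_\gamma)_{\gamma<\omega_2}$. Being unbounded, it has no pseudointersection. For each $\gamma<\omega_2$, take $f(\gamma)<\omega_2$ such that no infinite set from $V_\gamma$ is almost contained in $x_{f(\gamma)}$. Let $\delta$ be given by (R). In $V_\delta$, a cofinal subsequence of $(x_\gamma)_{\gamma<\delta}$ of length $\omega_1$ has no pseudointersection. By the above, it has none in $V_{\omega_2}$. But $x_\delta$ is such a pseudointersection, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}(2)]
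Partition $\N$ into finite \emph{blocks} of sizes $1,2,3,\dotsc$. Let $\ED$ be the ideal of sets whose intersections with the blocks have bounded size. At each stage, force with $\bbL(\cF)$, where $\cF$ is the dual filter of $\ED$. A set is positive if and only if, for each $r$, it has $r$ elements in a common block.

Suppose that a set $H$ hits all $k'$-families in $M$, for all $k'$. Let $(a_j)_{j\in Z}\in M$ be an $(\cF,k)$-sequence, and let $r\ge1$. The sets $a_{j_1}\cup\dotsb\cup a_{j_r}$, for distinct $j_1,\dotsc,j_r\in Z$ from a common block, form a $kr$-family in $M$. Since $H$ hits these families for all $r$, the set $\{j\in Z:a_j\sub H\}$ is positive. By Lemmas~\ref{lem:rank} and~\ref{lem:limit}, a sequence that is $k$-Luzin for all $k$ in some model $V_\delta$ remains so in $V_{\omega_2}$.

From now on, work in $V_{\omega_2}$. Suppose that $X$ is a $\fb$-generalized tower, and let $\gamma<\omega_2$. Since $\fb>\aleph_1$, there is $a\in\roth$ such that, for all $k$, every $k$-family from $V_\gamma$ has a member inside almost every interval $[a(n),a(n+1))$. Some union $H_\gamma$ of infinitely many of these intervals is almost disjoint from all but at most $\aleph_1$ members of $X$. The set $H_\gamma$ hits all $k$-families from $V_\gamma$.

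Take $\delta$ as in (R), and an increasing cofinal sequence $(\gamma_\xi)_{\xi<\omega_1}$ in $\delta$ from the ground model. The sequence $(H_{\gamma_\xi})_{\xi<\omega_1}$ is $k$-Luzin in $V_\delta$ for all $k$, and therefore it is $1$-Luzin in $V_{\omega_2}$. However, since $|X|=\aleph_2$, some member of $X$ is almost disjoint from all of its terms. Thus there is no $\fb$-generalized tower.

It remains to construct the space. Any fewer than $\fc$ members of $\ED$ lie in an intermediate model, so some infinite set is almost disjoint from all of them. Let $D:=\{(n,s)\in\N^2:n\le s\}$. Every infinite subset of $D$ has infinitely many second coordinates. Enumerate $\NN$ as $(f_\alpha)_{\alpha<\fc}$, and the sequences of infinite subsets of $D$ as $((B^\alpha_n)_{n\in\N})_{\alpha<\fc}$. Fix a function $e\in\NN$ that takes each value infinitely often. We define sets $C_\alpha,x_\alpha\sub D$ by recursion.

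If some set $B^\alpha_n$ has an infinite intersection with some $x_\beta$, where $\beta<\alpha$, let $C_\alpha:=\emptyset$. Otherwise, since $|\alpha|<\fb$, there is $h\in\NN$ such that, for each $\beta<\alpha$ and almost all $r$, the second coordinates of the points of $B^\alpha_{e(r)}\cap x_\beta$ are less than $h(r)$. Choose points $v_r\in B^\alpha_{e(r)}$ whose second coordinates exceed $h(r)$ and lie in pairwise distinct blocks. Let $C_\alpha:=\{v_r:r\in\N\}$. This set meets each $B^\alpha_n$ in an infinite set, and it is almost disjoint from all $x_\beta$ with $\beta<\alpha$.

In both cases, the set of second coordinates of $C_\alpha$ is in $\ED$. Take an infinite set that is almost disjoint from the sets of second coordinates of all $C_\beta$ with $\beta\le\alpha$. Choose in it numbers $s_0<s_1<\dotsb$ with $s_n\ge f_\alpha(n)$, and let $x_\alpha:=\{(n,s_n):n\in\N\}$.

Let $\cJ$ be the family of subsets of $D$ that are almost disjoint from all sets $x_\alpha$. It contains all sets $C_\alpha$, and all columns $D\cap(\{n\}\times\N)$. Topologize $D\cup\{\infty\}$ so that the points of $D$ are isolated, and the neighborhoods of $\infty$ are the complements of the sets $A\sub D$ that are almost disjoint from all members of $\cJ$. Each $x_\alpha$ is such a set $A$. Hence an infinite subset of $D$ converges to $\infty$ if and only if it belongs to $\cJ$.

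If $\infty$ is in the closure of a set $A\sub D$, then $A$ has an infinite intersection with a member of $\cJ$. So the space is Fr\'echet. The sets $C_\alpha$ show that it is $\alpha_2$. A set that almost contains every column contains some $x_\alpha$, and does not converge to $\infty$. Thus the space is not $\alpha_1$.
\end{proof}

Combining Theorems~\ref{thm:char} and~\ref{thm:con}, we obtain the following corollary.

\begin{cor}
It is consistent that there is no unbounded tower, while some set of reals of cardinality $\fb$ satisfies $\sgg$ in all finite powers and is not a QN-space. It is also consistent that every $\alpha_2$ space of the form $\Cp(X)$ is $\alpha_1$, while some countable Fr\'echet $\alpha_2$ space is not $\alpha_1$.\qed
\end{cor}

\section{Remarks and open problems}

\subsection{Between the two hypotheses}

By Corollary~\ref{cor:triv}, a counterexample to the Scheepers Conjecture requires a $\fb$-generalized tower. By Theorem~\ref{thm:main}, the equality $\fp=\fc$ suffices for one. We have no exact criterion for the failure of the conjecture itself. The model of Theorem~\ref{thm:con}(2) shows that the conjecture can hold even though the conclusion of Dow's theorem fails.

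\subsection{A question of Miller and Tsaban}

Zdomskyy observed that the construction of a set satisfying $\sgg$ from an unbounded tower needs only an unbounded family $\{y_\alpha:\alpha<\fb\}\sub\roth$ whose proper initial segments have pseudointersections. Miller and Tsaban asked whether this is weaker than the existence of an unbounded tower~\cite[Remark~2.6]{MT}. It is: in the model of Theorem~\ref{thm:con}(1), the Cohen reals $c_\alpha$ form such a family.

\subsection{Questions}

\begin{prob}
Assume that $\fb=\fc$ and that there is a $\fb$-generalized tower. Must the Scheepers Conjecture fail?
\end{prob}

\begin{prob}
Is it consistent that the Scheepers Conjecture fails and there is no unbounded tower?
\end{prob}

\begin{prob}
Does the existence of an $\alpha_2$ topological group that is not $\alpha_1$ imply the existence of a $\fb$-generalized tower?
\end{prob}

\end{document}
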